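\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\N}{{\cal N}_{G,V}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\ga}{\mathfrak a}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\SL}{\operatorname{SL}}
\title{\bfseries The size of the cone of Hilbert nullforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find, from the highest weight alone, the order of magnitude of the codimension of the null-cone of every simple module $V$ of every connected semisimple group $G$, up to the summand $\dim G/B$. For large highest weights we obtain an asymptotic formula, with an error that is uniform in $G$. It implies that every irreducible component of the null-cone has dimension between $(1/e-o(1))\dim V$ and $(1-1/e+o(1))\dim V$. In rank $r$ the number $1/e$ can be replaced by $(r/(r+1))^r$. This constant is sharp, and it is attained by Hilbert's nullforms of large degree in $r+1$ variables. We also find the asymptotic codimension for unbalanced tensors whose degree is small compared with the number of variables.
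\end{abstract}

\section*{1. Introduction}

We work over $\mathbb C$. The letters $c$ and $C$, and the symbol $O$, refer to positive \emph{absolute} constants, which may change from line to line. They depend neither on the group nor on the module.

Let $G$ be a connected semisimple group of rank $r$, let $B$ be a Borel subgroup, and let $V$ be a finite-dimensional $G$-module. The common zeros of the homogeneous invariants of positive degree form the \emph{null-cone} $\N$, introduced by Hilbert \cite{Hi}. Its dimension governs whether the quotient morphism is equidimensional and whether the module of covariants is free, see \cite{P1}, \cite{Sc}. Its codimension is the least depth of a module of covariants, and it is the largest dimension of a linear subspace all of whose nonzero vectors are semistable.

Building on Hesselink's stratification \cite{He}, Popov \cite{P2} gave an algorithm that computes $\dim\N$ from the weights and the roots; for a related implementation see \cite{GM}. Such algorithms run through subsets of the weight system and treat one module at a time. They do not show how the answer depends on $G$ and $V$. If $V$ is self-dual, the symmetry of the weights gives at once $\dim\N\leqslant\frac12\dim V+\dim G/B$. For other modules the null-cone may be much larger. Here we determine how large it is.

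Let $G_i$ be the simple factors of $G$. Let $V=\bigotimes V_i$ be a simple module, where $V_i$ is a nontrivial $G_i$-module with highest weight $\lambda_i$. Give the long roots squared length $2$, let $\rho_i$ be half the sum of the positive roots of $G_i$, and put
\begin{equation}\label{sigma}
\sigma_i^2:=\frac{(\lambda_i,\lambda_i+2\rho_i)}{\dim G_i},\qquad
\sigma:=\min_i\sigma_i,\qquad
\kappa_r:=\Bigl(\frac r{r+1}\Bigr)^r>\frac1e .
\end{equation}
If $G_i$ has type ${\sf A}_{n_i-1}$, then $V_i$ consists of tensors of a certain type $(p_i,q_i)$ and degree $d_i=p_i+q_i$, where by duality we may take $p_i\geqslant q_i$ (see 2.4). We call $V_i$ \emph{unbalanced} if $p_i>q_i$. Let $\beta$ be the least of the number $1$ and the numbers $p_i/n_i$ for the unbalanced factors. Our results are the following.

\begin{itemize}
\item[(a)] \emph{Large modules} (Theorem \ref{large}). The ratio $\codim\N/\dim V$ equals, up to $O(\sigma^{-1/4})$, the least mass of a half-space through $0$ for an explicit log-concave measure. Every irreducible component $Z$ of $\N$ satisfies
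\[
\kappa_r-C\sigma^{-1/4}\leqslant\frac{\dim Z}{\dim V}\leqslant1-\kappa_r+C\sigma^{-1/4}.
\]
Both constants are sharp in every rank. For a fixed simple group, the upper one is approached only in type ${\sf A}_r$, and only along the directions of the symmetric powers of the standard module and of its dual (Examples \ref{forms}--\ref{unique}).
\item[(b)] \emph{All simple modules} (Theorem \ref{all}). One has
\[
c\,\beta\dim V-\dim G/B\leqslant\codim\N\leqslant\beta\dim V .
\]
\item[(c)] \emph{Tensors of small degree} (Theorem \ref{small}). If $G=\SL_n$, $p>q$ and $4\leqslant d\leqslant n/2$, then
\[
\codim\N=\frac pn\Bigl(1+O\bigl((d/n)^{1/3}\bigr)\Bigr)\dim V .
\]
\end{itemize}

Thus, when $\dim V/\dim G\to\infty$, the null-cone can have codimension $o(\dim V)$ for one reason only: some factor of $V$ consists of unbalanced tensors whose degree is negligible compared with the number of variables. For simple groups, the null-cone asymptotically occupies at most the fraction $1-1/e$ of the space, except in type ${\sf A}$ when $d=O(n)$ (Corollary \ref{simple}). This exception is necessary. When $d$ is comparable with $n$, we determine the codimension only up to a bounded factor. We do not claim that the exponents $1/4$ and $1/3$ are optimal.

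The problem comes down to counting weights in half-spaces. For a fixed group, Heckman \cite{Hec} showed that the rescaled weights approach the Duistermaat--Heckman measure, which is log-concave by Okounkov \cite{Ok} and Graham \cite{Gra}. When the rank grows, this approximation fails, because the weights acquire a second source of variance, which may dominate the first. We show that this source is nearly Gaussian. Consequently the weights are nearly log-concave whenever $\sigma$ is large, in any rank (Theorem \ref{approx}). Gr\"unbaum's inequality \cite{Gru}, applied to the level sets of a Weyl-invariant density, then gives the constant $\kappa_r$.

Several of our tools are well known. We average over the orbit of the highest vector, as in the theory of coherent states \cite{Si}. We estimate matrix coefficients through the Lax equation attached to the Gauss decomposition, cf.\ \cite{Sy}. Gaussian components also occur in the limit theorems of Olshanski and Vershik \cite{OV} for unitary orbits. For small modules we use the fourth moment method \cite{Be} and split off the largest coordinates, as in the study of small deviations \cite{Fe}, \cite{AHS}. For exterior powers, the count of weights behind (c) is known exactly: it is the content of the Manickam--Mikl\'os--Singhi conjecture, recently proved in \cite{FC}. We do not use that result.

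Section 2 contains the reduction to half-spaces, and Section 3 the study of the weights. Sections 4 and 5 contain the theorems on the null-cone. The last section is devoted to examples.

\section*{2. Half-spaces}

{\bf 2.1.} Fix a maximal torus of $G$, with Lie algebra $\mathfrak t$ and Weyl group $W$. Let $(\ ,\ )$ be the invariant form on $\g=\operatorname{Lie}G$, normalized as above on each simple factor $\g_i$. We use it to identify $\mathfrak t$ with $\mathfrak t^*$. The real span of the roots is a Euclidean space $\ga=\bigoplus\ga_i$. The components of $l\in\ga$ are denoted by $l_i$.

Choose a maximal compact subgroup $K$ such that $\mathfrak p:=\sqrt{-1}\operatorname{Lie}K$ contains $\ga$. The Euclidean norm on $\mathfrak p$ extends to a Hermitian norm $|\cdot|$ on $\g$. We write $\|x\|$ for the operator norm of $\operatorname{ad}x$. Thus $\|l\|=\max_\alpha|(\alpha,l)|\leqslant\sqrt2\,|l|$ for $l\in\ga$.

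Unless stated otherwise, $V=\bigotimes V_i$ is simple, with highest weight $\lambda=\sum\lambda_i$, and all $\lambda_i$ are nonzero. Let $\mu$ be a random weight of $V$, chosen with probability $\dim V_\mu/\dim V$. Put
\[
X_l:=(l,\mu),\qquad \delta(V):=\min_{l\in\ga}\P(X_l\geqslant0).
\]
The summands of $X_l=\sum X_{l_i}$ are independent. Computing the trace of the Casimir operator gives
\begin{equation}\label{var}
\E X_l=0,\qquad \E X_l^2=\sum_i\sigma_i^2|l_i|^2 .
\end{equation}

{\bf 2.2.} Let $V_{l>0}$ be the sum of the weight spaces $V_\mu$ with $(l,\mu)>0$. The following consequence of the Hilbert--Mumford criterion is standard, cf.\ \cite[\S2]{P2}.

\begin{prop}\label{half}
Every irreducible component $Z$ of $\N$ has the form $G\cdot V_{l>0}$, where $l$ is orthogonal to no nonzero weight, and
\[
\dim V_{l>0}\leqslant\dim Z\leqslant\dim V_{l>0}+\dim G/B.
\]
Moreover,
\begin{equation}\label{sandwich}
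\delta(V)\dim V-\dim G/B\leqslant\codim\N\leqslant\delta(V)\dim V .
\end{equation}
\end{prop}

\begin{proof}
The subspace $V_{l>0}$ is stable under a Borel subgroup. Hence $G\cdot V_{l>0}$ is closed and irreducible, and its dimension is at most $\dim V_{l>0}+\dim G/B$. A sufficiently small perturbation of $l$ can only enlarge $V_{l>0}$, and we may use it to make $l$ rational and generic. By the Hilbert--Mumford criterion, $\N$ is the union of the finitely many sets $G\cdot V_{l>0}$. Finally, $\max_l\dim V_{l>0}=(1-\delta(V))\dim V$.
\end{proof}

{\bf 2.3.} We need a few inequalities for highest weights.

\begin{lem}\label{sizes}
Let $G$ be simple, with dual Coxeter number $h$, and let $\lambda\ne0$. Then
\[
(\lambda,2\rho)\geqslant h/4,\qquad |\lambda|\leqslant\sqrt2\,\sigma h .
\]
If $\sigma\geqslant1$, then $\dim G\leqslant3\sigma^{-1}\dim V$.
\end{lem}

\begin{proof}
We have $\sum_{\alpha>0}(\lambda,\alpha)^2=h|\lambda|^2$ and $0\leqslant(\lambda,\alpha)\leqslant\sqrt2|\lambda|$. Hence $(\lambda,2\rho)\geqslant h|\lambda|/\sqrt2$. Some coroot has $(\lambda,\alpha^\vee)\geqslant1$, and $|\alpha^\vee|^2\leqslant6$, so $|\lambda|\geqslant1/\sqrt6$. This proves the first inequality. The second follows from $|\lambda|^2\leqslant\sigma^2\dim G$ and from $\dim G\leqslant2h^2$, which is seen from the tables.

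The weights $\lambda-j\alpha$, where $\alpha>0$ and $1\leqslant j\leqslant(\lambda,\alpha^\vee)$, are distinct and occur in $V$. Hence $\dim V\geqslant(\lambda,2\rho)$. One of the numbers $(\lambda,2\rho)$ and $|\lambda|^2$ is at least $\frac12\sigma^2\dim G$. In the first case we are done. In the second,
\[
(\lambda,2\rho)\geqslant\tfrac12h\sigma\sqrt{\dim G}\geqslant\tfrac13\sigma\dim G.\qedhere
\]
\end{proof}

Since $\prod\dim V_i\geqslant\sum\dim V_i$, the last inequality of Lemma \ref{sizes} holds for semisimple $G$ as well.

\smallskip
{\bf 2.4.} Let $G=\SL_n$. The highest weight is a nonincreasing sequence in $\mathbb Z^n$, defined up to adding a constant sequence. Choose a representative $(a_1,\dots,a_n)$ that minimizes $d:=\sum|a_j|$. Let $p$ be the sum of its positive terms, and put $q:=d-p$. Passing to the dual module, which does not change $\delta(V)$, we assume $p\geqslant q$. The representative is unique if $d<n/2$; otherwise any choice will do. Put $\varepsilon:=d/n$.

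The sum $(\lambda,2\rho)=\sum_{j<k}|a_j-a_k|$ lies between $nd/2$ and $(n-1)d$, and $|\lambda|\leqslant d$. Therefore
\begin{equation}\label{eps}
\varepsilon/2\leqslant\sigma^2\leqslant2\varepsilon(1+\varepsilon).
\end{equation}
In particular, $\sigma\to\infty$ if and only if $d/n\to\infty$.

\smallskip
{\bf 2.5.} Let $u$ be a Haar-random element of $K$. The \emph{Duistermaat--Heckman measure} ${\rm DH}_\lambda$ is the law of the orthogonal projection of $\Ad(u)\lambda$ to $\ga$. Define
\[
\nu_\lambda:={\rm DH}_\lambda*\gamma_\lambda ,
\]
where $\gamma_\lambda$ is the centered Gaussian measure on $\ga$ whose covariance on $\ga_i$ is the scalar $(\lambda_i,2\rho_i)/\dim G_i$. For a probability measure $\nu$ on $\ga$, put
\[
\delta(\nu):=\inf_{l\neq0}\nu\{x\in\ga\mid(l,x)\geqslant0\}.
\]

We use the following facts.
\begin{itemize}
\item[(i)] The measure ${\rm DH}_\lambda$ has a log-concave density, also for nonintegral $\lambda$. This is the case of an adjoint orbit in Graham's theorem on compact K\"ahler manifolds \cite{Gra}; see also \cite{Ok}.
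\item[(ii)] Convolutions and linear images of log-concave measures are log-concave \cite{Pr}. A centered log-concave random variable of variance $1$ has density at most $1$ and fourth moment at most $C$, see \cite[\S5]{LV}.
\item[(iii)] A half-space whose boundary passes through the centroid of a convex body in $\mathbb R^r$ contains at least the fraction $\kappa_r$ of its volume. Equality holds exactly when the body is a cone with base parallel to that boundary and the half-space contains its apex, see \cite{Gru}, \cite{Gro}.
\end{itemize}

\begin{prop}\label{grun}
If $\nu$ has a $W$-invariant log-concave density, then $\delta(\nu)\geqslant\kappa_r$. In particular, $\delta(\nu_\lambda)\geqslant\kappa_r$.
\end{prop}

\begin{proof}
The density $\varphi$ is the integral over $a>0$ of the indicator functions of the bounded convex sets $\{\varphi>a\}$. The centroid of each of them is fixed by $W$, so it is $0$. Apply (iii) to each set and integrate. The last assertion follows from (i) and (ii).
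\end{proof}

\section*{3. Weights}

{\bf 3.1.} Endow $V$ with a $K$-invariant Hermitian product $\langle\ ,\ \rangle$, and let $v_\lambda$ be a highest vector of norm $1$. By Schur's lemma, the average over $u\in K$ of the orthogonal projections onto the lines $\mathbb C uv_\lambda$ is $\operatorname{id}/\dim V$. Hence $X_l$ can be generated in two steps. First choose $u\in K$ at random. Then choose $X_l$ according to the spectral measure of the Hermitian operator $l$ at the vector $uv_\lambda$. In this model
\begin{equation}\label{model}
\E(e^{tX_l}\mid u)=\langle e^{tx}v_\lambda,v_\lambda\rangle,\qquad x:=\Ad(u^{-1})l\in\mathfrak p .
\end{equation}
Let $x_\alpha$ denote the component of $x$ in the root space $\g_\alpha$, and put
\[
s_\lambda(x)^2:=\sum_{\alpha>0}(\lambda,\alpha)|x_\alpha|^2 .
\]

The uniformity of our estimates comes from the next proposition.

\begin{prop}\label{lax}
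Let $0\neq x\in\mathfrak p$. On the disc $|t|\leqslant1/(24\|x\|)$ we have $\langle e^{tx}v_\lambda,v_\lambda\rangle=e^{f(t)}$, where $f$ is holomorphic and
\[
f(0)=0,\quad f'(0)=(\lambda,x),\quad f''(0)=s_\lambda(x)^2,\quad |f''(t)|\leqslant12\,s_\lambda(x)^2 .
\]
\end{prop}

\begin{proof}
The tensor product of two highest vectors is a highest vector. So $f$ is additive in $\lambda$, as is $s_\lambda(x)^2$. We may therefore assume that $\lambda=\varpi$ is the fundamental weight of a simple root $\alpha_0$. (In this proof $\lambda$ may vanish on some factors.)

Put $a:=(\varpi,\alpha_0)>0$. The coefficient of $\alpha_0$ defines a grading $\g=\bigoplus_{|j|\leqslant6}\g(j)$, and $\operatorname{ad}\varpi$ acts on $\g(j)$ by $aj$. For $y\in\g$, let $y_j$ be its components, and let $y_+$ and $y_-$ be the sums of the components of positive and of negative degree. Each $y_j$ is a Fourier coefficient of $y$ for a circle of unitary automorphisms. Hence $\|y_j\|\leqslant\|y\|$ and $\|y_-\|\leqslant6\|y\|$. We also have $\|[y,z]\|\leqslant2\|y\|\|z\|$ and $|[y,z]|\leqslant\|y\||z|$.

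Consider the differential equation
\[
y'=[y,y_-],\qquad y(0)=x .
\]
Along any ray from $t=0$, the norm $\|y\|$ grows with speed at most $12\|y\|^2$. So the solution is holomorphic on the whole disc, and $\|y(t)\|\leqslant2\|x\|$ there. Further,
\[
|y_-'|\leqslant2\|x\|\,|y_-|,\qquad
|y_+'|=|[y_+,y_-]_+|\leqslant12\|x\|\,|y_+| .
\]
Since $|x_-|=|x_+|$, Gronwall's inequality gives
\begin{equation}\label{gron}
|y_+(t)|\,|y_-(t)|\leqslant e^{7/12}|x_+|^2\leqslant2|x_+|^2 .
\end{equation}

Let $g(t)$ be the solution of $g^{-1}g'=y_-$, $g(0)=1$, in the unipotent group with Lie algebra $\bigoplus_{j<0}\g(j)$. Then $\Ad(g^{-1})x$ satisfies the linear equation $z'=[z,y_-]$ with $z(0)=x$, so it equals $y$. Hence the vector $w:=g^{-1}e^{tx}v_\varpi$ satisfies $w'=(y-y_-)w$. The element $y-y_-$ multiplies $v_\varpi$ by $(\varpi,y)$. Thus $w=e^fv_\varpi$, where $f'=(\varpi,y)$ and $f(0)=0$. Since $\langle gv_\varpi,v_\varpi\rangle=1$, we get $\langle e^{tx}v_\varpi,v_\varpi\rangle=e^{f(t)}$. Finally,
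\[
f''=(\varpi,[y,y_-])=\sum_{j>0}aj\,(y_j,y_{-j}).
\]
At $t=0$ this equals $\sum_{j>0}aj|x_j|^2=s_\varpi(x)^2\geqslant a|x_+|^2$. For any $t$ in the disc, \eqref{gron} gives $|f''(t)|\leqslant6a|y_+||y_-|\leqslant12a|x_+|^2$.
\end{proof}

By \eqref{model}, the conditional mean and variance of $X_l$ given $u$ are
\[
Y:=(\Ad(u)\lambda,l),\qquad s^2:=s_\lambda(\Ad(u^{-1})l)^2 .
\]
Note that $\|x\|=\|l\|$. Schwarz's lemma applied to $f''-s^2$, and Cauchy's inequality applied to $f''$, give on the disc
\begin{equation}\label{cum}
\bigl|f(t)-tY-\tfrac12t^2s^2\bigr|\leqslant52\,\|l\|\,s^2|t|^3,\qquad
|f^{(4)}(0)|\leqslant C\|l\|^2s^2 .
\end{equation}

\smallskip
{\bf 3.2.} The action of $K$ on each $\mathfrak p\cap\g_i$ is irreducible. Therefore $\E|x_\alpha|^2=|l_i|^2/\dim G_i$ for every root $\alpha$ of $\g_i$, and
\[
\bar s^2:=\E s^2=\sum_i\frac{(\lambda_i,2\rho_i)}{\dim G_i}\,|l_i|^2 .
\]
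Consequently, the law of $(l,\cdot)$ under $\nu_\lambda$ is that of
\[
X_l^*:=Y+\bar s\,\xi,
\]
where $\xi$ is a standard normal variable independent of $u$. The variable $X^*_l$ is log-concave, and it has the same mean and variance as $X_l$.

\begin{lem}\label{conc}
If $G$ is simple, then $\Var s\leqslant4\sigma\|l\|^2$ and $\Var(s^2)\leqslant16\,\sigma\|l\|^2\bar s^2$.
\end{lem}

\begin{proof}
Give $K$ the bi-invariant metric defined by $|\cdot|$. The nonzero eigenvalues of the Laplacian are the Casimir eigenvalues of the nontrivial simple modules. By Lemma \ref{sizes} they are at least $h/4$. Thus
\[
\Var F\leqslant(4/h)\,\E|\nabla F|^2
\]
for every Lipschitz function $F$ on $K$.

The function $s_\lambda$ is a seminorm on $\mathfrak p$. Since $\sum_{\alpha>0}|y_\alpha|^2\leqslant|y|^2/2$, Lemma \ref{sizes} gives
\[
s_\lambda(y)^2\leqslant|\lambda||y|^2/\sqrt2\leqslant\sigma h|y|^2.
\]
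The map $u\mapsto\Ad(u^{-1})l$ is $\|l\|$-Lipschitz. Hence $|\nabla s|^2\leqslant\sigma h\|l\|^2$. Now take $F=s$ and $F=s^2$.
\end{proof}

{\bf 3.3.} We can now compare the weights with $\nu_\lambda$.

\begin{thm}\label{approx}
For every open or closed half-space $H\subset\ga$,
\[
\Bigl|\frac1{\dim V}\sum_{\mu\in H}\dim V_\mu-\nu_\lambda(H)\Bigr|\leqslant C\sigma^{-1/4}.
\]
\end{thm}

\begin{proof}
We may assume that $\sigma$ exceeds a large absolute constant. Let $l$ be a normal vector of $H$, scaled so that $\sum\sigma_i^2|l_i|^2=1$. Then $X_l$ and $X_l^*$ have variance $1$, and $\|l\|\leqslant\sqrt2/\sigma$.

The variable $s$ is the Euclidean length of the vector formed by the corresponding variables $s_i$ of the simple factors. By Lemma \ref{conc},
\[
\Var s\leqslant\sum_i\Var s_i\leqslant8\sum_i\sigma_i|l_i|^2\leqslant8/\sigma .
\]
Also $(\bar s-\E s)^2\leqslant\bar s^2-(\E s)^2=\Var s$. Hence $\E|s-\bar s|\leqslant4\sigma^{-1/2}$.

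Let $\tau$ be real with $|\tau|\leqslant1/(208\|l\|)$. For $t=i\tau$, the remainder in \eqref{cum} is at most $s^2\tau^2/4$. Using $|e^z-1|\leqslant|z|e^{|z|}$, we obtain
\[
\bigl|e^{f(i\tau)}-e^{i\tau Y-s^2\tau^2/2}\bigr|
\leqslant52\,\|l\|\,|\tau|\cdot s^2\tau^2e^{-s^2\tau^2/4}\leqslant C\|l\|\,|\tau| .
\]
Moreover, $|e^{-s^2\tau^2/2}-e^{-\bar s^2\tau^2/2}|\leqslant|\tau||s-\bar s|$. Averaging over $u$ gives
\[
\bigl|\E e^{i\tau X_l}-\E e^{i\tau X_l^*}\bigr|\leqslant C\sigma^{-1/2}|\tau| .
\]
By 2.5(ii), the density of $X_l^*$ is at most $1$. Esseen's inequality \cite[XVI.3]{Fel} therefore bounds the largest difference between the two distribution functions by
\[
\frac1\pi\int_{-T}^T\bigl|\E e^{i\tau X_l}-\E e^{i\tau X_l^*}\bigr|\frac{d\tau}{|\tau|}+\frac{24}{\pi T}
\]
for every $T>0$. Take $T=\sigma^{1/4}$, which is at most $1/(208\|l\|)$. Since $X^*_l$ has no atoms, the bound holds for open and for closed half-spaces.
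\end{proof}

{\bf 3.4.} When $\sigma$ is not large, we shall use the following estimate instead.

\begin{prop}\label{fourth}
Let $v:=\E X_l^2$. Then
\[
\E X_l^4\leqslant C\bigl(v^2+v\|l\|^2\bigr),\qquad \E X_l^4\leqslant C(1+\sigma^{-2})\,v^2 .
\]
\end{prop}

\begin{proof}
First let $G$ be simple, so that $v=\sigma^2|l|^2=\E Y^2+\bar s^2$. We have $\E Y^4\leqslant Cv^2$ by log-concavity. By \eqref{cum} and Lemma \ref{conc},
\[
\E(X_l-Y)^4=\E\bigl(3s^4+f^{(4)}(0)\bigr)\leqslant3v^2+48\,\sigma\|l\|^2v+C\|l\|^2v .
\]
If $\sigma\leqslant1$, then $\sigma\|l\|^2\leqslant\|l\|^2$. If $\sigma\geqslant1$, then $\sigma\|l\|^2\leqslant2v$. This proves the first bound for simple $G$.

In general, put $v_i:=\sigma_i^2|l_i|^2$. By independence,
\[
\E X_l^4\leqslant3v^2+\sum_i\E X_{l_i}^4\leqslant C\Bigl(v^2+\sum_iv_i\|l_i\|^2\Bigr).
\]
It remains to use $\|l_i\|\leqslant\|l\|$ and $\|l_i\|^2\leqslant2v_i/\sigma^2$.
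\end{proof}

We combine this with a standard inequality, cf.\ \cite{Be}. If $\E\eta=0$, $\E\eta^2=w>0$ and $\E\eta^4\leqslant Mw^2$, then
\begin{equation}\label{pz}
\P\bigl(\eta>\tfrac14\sqrt{w/M}\bigr)\geqslant\frac1{16M}.
\end{equation}
Indeed, H\"older's inequality gives $\E\max(\eta,0)=\frac12\E|\eta|\geqslant\frac12\sqrt{w/M}$. On the other hand, $\E\max(\eta,0)\leqslant a+\sqrt{w\,\P(\eta>a)}$ for every $a\geqslant0$.

Proposition \ref{fourth} and \eqref{pz} yield
\begin{equation}\label{crude}
\delta(V)\geqslant c\min(1,\sigma^2).
\end{equation}

\section*{4. Large modules}

{\bf 4.1.} The numbers $\sigma$ and $\kappa_r$ are defined in \eqref{sigma}, and the measure $\nu_\lambda$ in 2.5.

\begin{thm}\label{large}
Let $G$ be a connected semisimple group of rank $r$. Let $V$ be a simple $G$-module with highest weight $\lambda$, on which every simple factor acts nontrivially.

{\rm(1)} One has
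\[
\frac{\codim\N}{\dim V}=\delta(\nu_\lambda)+O(\sigma^{-1/4}),\qquad\delta(\nu_\lambda)\geqslant\kappa_r>\frac1e .
\]

{\rm(2)} Every irreducible component $Z$ of $\N$ satisfies
\[
\kappa_r-C\sigma^{-1/4}\leqslant\frac{\dim Z}{\dim V}\leqslant1-\kappa_r+C\sigma^{-1/4}.
\]
\end{thm}

\begin{proof}
We may assume that $\sigma\geqslant1$. Then $\dim G/B\leqslant3\sigma^{-1}\dim V$ by 2.3. Theorem \ref{approx} gives $\delta(V)=\delta(\nu_\lambda)+O(\sigma^{-1/4})$. So (1) follows from \eqref{sandwich} and Proposition \ref{grun}.

By Proposition \ref{grun}, every half-space with $0$ on its boundary has $\nu_\lambda$-measure between $\kappa_r$ and $1-\kappa_r$. So (2) follows from Proposition \ref{half} and Theorem \ref{approx}.
\end{proof}

\noindent{\bf Remark.} Claim (2) also holds for a reducible locally faithful module $V$ with $V^G=0$. In this case $\sigma$ is the least of the numbers \eqref{sigma}, taken over all simple summands and over the factors acting nontrivially on them. Indeed, Proposition \ref{half} does not use simplicity, and both $\dim V_{l>0}$ and $\dim V$ are additive. Each summand is a module for a quotient of $G$ of rank at most $r$, and $\kappa_r$ decreases with $r$.

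\smallskip
{\bf 4.2.} For simple groups, the hypothesis that $\sigma$ is large matters only in type ${\sf A}$.

\begin{cor}\label{simple}
Consider a sequence of simple modules $V$ of simple groups $G$ with $\dim V/\dim G\to\infty$. Assume that $d/n\to\infty$ along the terms of type ${\sf A}$. Then
\[
\limsup\frac{\dim\N}{\dim V}\leqslant1-\frac1e .
\]
\end{cor}

\begin{proof}
By Theorem \ref{large}, it suffices to treat a subsequence on which $\sigma$ is bounded. By \eqref{eps}, it has only finitely many terms of type ${\sf A}$. Its rank tends to infinity, since each group has finitely many simple modules with bounded $\sigma$. If $V$ is self-dual, then $\delta(V)\geqslant\frac12$.

There remains type ${\sf D}_n$ with $n\to\infty$. Condition on the orbit of $\mu$ under the even sign changes. Then $X_l=\sum\pm b_j$, where the signs are uniform subject to a parity condition. If some $b_j$ vanishes, this sum is symmetric. Otherwise let $|b_n|$ be minimal. The signs in $S:=\sum_{j<n}\pm b_j$ are independent, and $X_l\geqslant0$ whenever $S\geqslant|b_n|$. Erd\H os's inequality \cite{Er} gives $\P(|S|<|b_n|)\leqslant Cn^{-1/2}$. Hence $\delta(V)\geqslant\frac12-Cn^{-1/2}$. In both cases we conclude by \eqref{sandwich}.
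\end{proof}

\begin{cor}\label{depth}
Under the hypotheses of Theorem {\rm\ref{large}}, every nonzero module of covariants $M(U)=(\mathbb C[V]\otimes U)^G$ has depth at least $(\kappa_r-C\sigma^{-1/4})\dim V$. The least of these depths is $(\delta(\nu_\lambda)+O(\sigma^{-1/4}))\dim V$.
\end{cor}

\begin{proof}
Let $\mathfrak m$ be the homogeneous maximal ideal of $\mathbb C[V]^G$. Taking invariants in the \v Cech complex gives
\[
H^j_{\mathfrak m}(M(U))=(H^j_{\N}(\mathbb C[V])\otimes U)^G,
\]
see \cite{VdB}. The first nonzero module $H^j_{\N}(\mathbb C[V])$ occurs for $j=\codim\N$. So the least depth equals $\codim\N$.
\end{proof}

\section*{5. Small modules}

{\bf 5.1.} Let $G=\SL_n$, and keep the notation of 2.4. We regard $V$ as the $\operatorname{GL}_n$-module with highest weight $(a_1,\dots,a_n)$. Then $\mu=(\mu_1,\dots,\mu_n)\in\mathbb Z^n$, and its law is invariant under permutations of the coordinates. Since $\mu$ lies in the convex hull of the permutations of $(a_1,\dots,a_n)$,
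\[
\sum\mu_j=p-q,\qquad\sum\max(\mu_j,0)\leqslant p,\qquad\sum|\mu_j|\leqslant d .
\]
For $l=(1,0,\dots,0)-\frac1n(1,\dots,1)$ we have $X_l=\mu_1-(p-q)/n$. If $p>q$, it follows that
\begin{equation}\label{upper}
\delta(V)\leqslant\P(\mu_1\geqslant1)\leqslant p/n .
\end{equation}

\begin{lem}\label{hit}
One has $\P(\mu_1=1)\geqslant(1-2\varepsilon)\,p/n$ and $\P(\mu_1=-1)\geqslant(1-2\varepsilon)\,q/n$.
\end{lem}

\begin{proof}
The positive terms of $(a_j)$ form a Young diagram, and so do the absolute values of the negative terms. The vector $v_\lambda$ is a tensor product of highest vectors: one in an exterior power of $\mathbb C^n$ for each column of the first diagram, and one in an exterior power of the dual space for each column of the second.

Use the model of 3.1. Given $u=(u_{jk})$, the coordinate $\mu_1$ is the number of successes in a first family of trials minus the number of successes in a second family, all the trials being independent. The expected numbers of successes are
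\[
A_\pm=\sum_j\max(\pm a_j,0)\,|u_{1j}|^2 .
\]
The probability that exactly one trial succeeds, and that it belongs to the family with sign $\pm$, is at least $A_\pm(1-A_+-A_-)$. It remains to use $\E|u_{1j}|^2=1/n$ and $\E|u_{1j}|^2|u_{1k}|^2\leqslant2/n^2$.
\end{proof}

{\bf 5.2.} Now let $G=\prod\SL_{n_i}$. Fix $0<\theta\leqslant\theta_0$, where $\theta_0\leqslant1/100$ is a sufficiently small absolute constant. Assume that
\[
\varepsilon_i\leqslant\theta^2\quad\text{for all }i .
\]
Fix $l\in\ga$. We shall decompose $X_l$ by separating the largest coordinates of $l$.

Add a constant to each $l_i\in\mathbb R^{n_i}$ so that $0$ becomes a median of its coordinates. Denote the resulting coordinates by $\hat l_{ij}$. Order all pairs $(i,j)$ by decreasing $|\hat l_{ij}|$. Let $H$ be the shortest initial segment with $\sum_{(i,j)\in H}\varepsilon_i\geqslant\theta^2$. It exists because $\sum_in_i\varepsilon_i\geqslant1$. If $m_i$ is the number of pairs in $H$ with first entry $i$, then
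\begin{equation}\label{rate}
\theta^2\leqslant\sum_im_i\varepsilon_i\leqslant2\theta^2,\qquad m_i\leqslant n_i/4 .
\end{equation}
Put $t:=\min_H|\hat l_{ij}|$. For each $i$, at most $n_i/2$ of the numbers $\hat l_{ij}$ are positive and at most $n_i/2$ are negative. Hence the mean of those with $(i,j)\notin H$ has absolute value at most $2t/3$. Subtract this mean from all the $\hat l_{ij}$ with the given $i$, and call the results $y_{ij}$. Then
\[
|y_{ij}|\geqslant t/3\ \text{ on }H,\qquad|y_{ij}|\leqslant2t\ \text{ off }H,\qquad\sum_{j:\,(i,j)\notin H}y_{ij}=0 .
\]
We obtain
\begin{equation}\label{dec}
X_l=\sum_Hy_{ij}\mu_{ij}+R-b,\qquad
R:=\sum_{(i,j)\notin H}y_{ij}\mu_{ij},\qquad
b:=\sum_H\frac{p_i-q_i}{n_i}\,y_{ij}.
\end{equation}
Put $v:=\E R^2$, and let $\mu_H$ be the family of coordinates of $\mu$ indexed by $H$.

Given $\mu_H$, the other coordinates are distributed as the weights of a tensor product of $\operatorname{GL}_{n_i-m_i}$-modules. The simple constituents of the $i$th of these have degree at most $d_i$. By \eqref{eps}, their parameters $\sigma^2$ are at most $8\varepsilon_i\leqslant16\sigma_i^2$. So \eqref{var} gives
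\[
\E(R\mid\mu_H)=0,\qquad\E(R^2\mid\mu_H)\leqslant16v .
\]
By Cantelli's inequality, for every $a>0$,
\begin{equation}\label{cant}
\P(R<-a\mid\mu_H)\leqslant\frac{16v}{a^2+16v}.
\end{equation}

Let $E_0$ be the event $\mu_H=0$. For $(i,j)\in H$, let $E_{ij}^\pm$ be the event that $\mu_{ij}=\pm1$ and all other coordinates of $\mu_H$ vanish. These events are disjoint. In the $i$th factor at most $d_i$ coordinates are nonzero. So, by symmetry, a given coordinate is nonzero with probability at most $\varepsilon_i$, and this remains true if we condition on another coordinate being equal to $1$ or to $-1$. Together with \eqref{rate} and Lemma \ref{hit}, this gives
\begin{equation}\label{events}
\P(E_0)\geqslant1-2\theta^2,\qquad
\P(E_{ij}^+)\geqslant(1-4\theta^2)\frac{p_i}{n_i},\qquad
\P(E_{ij}^-)\geqslant(1-4\theta^2)\frac{q_i}{n_i}.
\end{equation}

\begin{lem}\label{bulk}
If $v>0$ and $\theta t^2\leqslant9v$, then $\P\bigl(E_0\text{ and }R>c\sqrt{\theta v}\,\bigr)\geqslant c\,\theta$.
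\end{lem}

\begin{proof}
We have $R=X_{l'}$ for some $l'\in\ga$ with $\|l'\|\leqslant4t$. Proposition \ref{fourth} gives $\E R^4\leqslant Cv^2/\theta$. By the Cauchy--Schwarz inequality, the complement of $E_0$ contributes at most $\sqrt{2C\theta}\,v\leqslant v/2$ to $\E R^2$. Thus, conditionally on $E_0$, the variable $R$ has mean $0$, second moment at least $v/2$, and fourth moment at most $2Cv^2/\theta$. Apply \eqref{pz}.
\end{proof}

{\bf 5.3.} First consider balanced tensors.

\begin{prop}\label{bal}
If $p_i=q_i$ and $\varepsilon_i\leqslant\theta_0^2$ for all $i$, then $\delta(V)\geqslant c$.
\end{prop}

\begin{proof}
Take $\theta=\theta_0$. Here $b=0$, so $X_l=R$ on $E_0$. If $v=0$, then $X_l=0$ on $E_0$. If $v>0$ and $\theta t^2\leqslant9v$, apply Lemma \ref{bulk}.

Suppose that $9v<\theta t^2$. For each $(i,j)\in H$, take the event $E^\pm_{ij}$ whose sign is that of $y_{ij}$. On this event $X_l\geqslant t/3+R$. By \eqref{cant}, this is negative with conditional probability at most $16\theta<\frac12$. By \eqref{rate} and \eqref{events}, the chosen events have total probability at least $\theta^2/4$.
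\end{proof}

For an unbalanced tensor, the bound \eqref{upper} is asymptotically exact.

\begin{prop}\label{unbal}
If $G=\SL_n$ and $p>q$, then $\delta(V)\geqslant(1-C\varepsilon^{1/3})\,p/n$.
\end{prop}

\begin{proof}
We show that, whenever $\varepsilon\leqslant\theta^2$ and $\theta\leqslant\theta_0$,
\begin{equation}\label{goal}
\P(X_l\geqslant0)\geqslant\min\bigl\{(1-C\theta)\,p/n,\ c\,\theta^3\bigr\},
\end{equation}
where we may assume $c\leqslant1$. This suffices: take $\theta=(\varepsilon/c)^{1/3}$ if this number is at most $\theta_0$, and otherwise there is nothing to prove.

Drop the index $i$. Let $y_+$ be the largest of $0$ and the numbers $y_j$, $j\in H$. By \eqref{rate}, $b\leqslant2\theta^2y_+$. If $v=y_+=0$, then $X_l=-b\geqslant0$ on $E_0$. Otherwise one of the following cases occurs.

\emph{Case $1$: $y_+>0$ and $v\leqslant\theta y_+^2$.} Choose $j\in H$ with $y_j=y_+$. On $E_j^+$ we have $X_l\geqslant y_+/2+R$. By \eqref{cant} and \eqref{events},
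\[
\P(X_l\geqslant0)\geqslant(1-64\theta)(1-4\theta^2)\,p/n.
\]

\emph{Case $2$: $\theta y_+^2<v$ and $\theta t^2\leqslant9v$.} Then $b\leqslant2\theta\sqrt{\theta v}$. For small $\theta_0$ this is below the threshold in Lemma \ref{bulk}. Since $X_l=R-b$ on $E_0$, we get $\P(X_l\geqslant0)\geqslant c\,\theta$.

\emph{Case $3$: $\theta y_+^2<v$ and $9v<\theta t^2$.} Then $y_+<t/3$. Hence $y_j\leqslant-t/3$ for all $j\in H$, and
\[
-b\geqslant(p-q)\,mt/(3n)>0.
\]
Suppose that $q\geqslant d/4$. On each $E_j^-$ we have $X_l\geqslant t/3+R$, which is nonnegative with conditional probability at least $\frac12$. These events have total probability at least $\theta^2/8$.

Suppose that $q<d/4$. Then $p-q>d/2$, so $-b\geqslant\theta^2t/6$. On $E_0$ we have $X_l=R-b$, and \eqref{cant} gives
\[
\P(X_l\geqslant0\mid E_0)\geqslant\frac{\theta^4t^2/36}{\theta^4t^2/36+16\,\theta t^2/9}\geqslant c\,\theta^3 .
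\]
This proves \eqref{goal}.
\end{proof}

{\bf 5.4.} Recall that $\beta$ is the least of $1$ and the numbers $p_i/n_i$, taken over the factors of type ${\sf A}$ with $p_i>q_i$.

\begin{thm}\label{all}
Let $G$ be a connected semisimple group. Let $V$ be a simple $G$-module on which every simple factor acts nontrivially. Then
\[
c\,\beta\dim V-\dim G/B\leqslant\codim\N\leqslant\beta\dim V .
\]
\end{thm}

\begin{proof}
By \eqref{sandwich}, we must show that $c\beta\leqslant\delta(V)\leqslant\beta$. For the upper bound, take $l$ in a single factor and use \eqref{upper}.

For the lower bound, divide the factors into three classes. The first consists of those with self-dual $V_i$. The second consists of the remaining factors of type ${\sf A}$ with $p_i=q_i$ and $\varepsilon_i\leqslant\theta_0^2$. The third consists of all the others. Then $X_l$ is a sum of three independent variables. The first is symmetric, so it is nonnegative with probability at least $\frac12$. The second is nonnegative with probability at least $c$, by Proposition \ref{bal}.

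We claim that $\sigma_i^2\geqslant c\beta$ in the third class. A module that is not self-dual has type ${\sf A}$, type ${\sf D}_n$ with odd $n\geqslant5$, or type ${\sf E}_6$.
\begin{itemize}
\item In type ${\sf A}$, either $\varepsilon_i>\theta_0^2$ or $\varepsilon_i\geqslant p_i/n_i\geqslant\beta$, and we use \eqref{eps}.
\item In type ${\sf D}_n$, the weight $\lambda_i$ involves a spin weight. So $(\lambda_i,2\rho_i)\geqslant n(n-1)/2$ and $\sigma_i^2\geqslant1/5$.
\item In type ${\sf E}_6$, Lemma \ref{sizes} gives $\sigma_i^2\geqslant1/26$.
\end{itemize}
By \eqref{crude}, the third variable is nonnegative with probability at least $c\beta$. Multiplying the three probabilities completes the proof.
\end{proof}

\begin{cor}
Along any sequence of pairs as in Theorem {\rm\ref{all}} with $\dim V/\dim G\to\infty$, one has $\dim\N/\dim V\to1$ if and only if $\beta\to0$.
\end{cor}

\begin{thm}\label{small}
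Let $V$ be a simple $\SL_n$-module with $p>q$ and $4\leqslant d\leqslant n/2$. Then
\[
\bigl(1-C(d/n)^{1/3}\bigr)\,\frac pn\,\dim V\leqslant\codim\N\leqslant\frac pn\,\dim V .
\]
\end{thm}

\begin{proof}
The vector $(1,\dots,1,0,\dots,0,-1,\dots,-1)$, with $p$ entries $1$ and $q$ entries $-1$, is dominated by the highest weight. So it is a weight of $V$, and $\dim V\geqslant\binom nd\geqslant\binom n4$. Hence
\[
\dim G/B\leqslant\frac Cn\cdot\frac pn\dim V.
\]
Now combine \eqref{sandwich}, \eqref{upper} and Proposition \ref{unbal}.
\end{proof}

\section*{6. Examples}

Let $F_{d,n}$ be the $\SL_n$-module of forms of degree $d$ in $x_1,\dots,x_n$. For this module $p=d$, $q=0$ and $\sigma^2=d(d+n)/(n(n+1))$.

\begin{example}[nullforms]\label{forms}
Let $k:=\lceil d/n\rceil$. The monomials divisible by $x_1^k$ are the weights of a closed half-space through $0$. Hence
\[
\delta(F_{d,n})\leqslant\prod_{j=1}^{n-1}\Bigl(1-\frac k{d+j}\Bigr)
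\leqslant\Bigl(1-\frac1n+\frac1{d+n}\Bigr)^{n-1}\leqslant\kappa_{n-1}\,e^{n/(d+n)} .
\]
Theorems \ref{large} and \ref{small} now give, uniformly in both $d$ and $n$,
\[
\frac{\codim{\cal N}_{\SL_n,F_{d,n}}}{\binom{n+d-1}d}=
\begin{cases}
\bigl(1-\frac1n\bigr)^{n-1}+O\bigl((n/d)^{1/4}\bigr)&\text{if }d\geqslant n,\\[3pt]
\frac dn\bigl(1+O((d/n)^{1/3})\bigr)&\text{if }4\leqslant d\leqslant n/2 .
\end{cases}
\]
So the upper bound in Theorem \ref{large}(2) is sharp in every rank. Letting $n$ and $d/n$ tend to infinity shows that the constant in Corollary \ref{simple} is sharp too.

Now fix $m\geqslant1$, and take $d=mn+1$ with $n\to\infty$. The proportion of monomials divisible by $x_1^{m+1}$ tends to $(m/(m+1))^{m+1}$. This number is less than $1/e$, by an amount of order $1/m$; for $m=1$ it equals $1/4$. Thus the condition $d/n\to\infty$ in Corollary \ref{simple} cannot be dropped, and the error in Theorem \ref{large}(2) cannot be $o(1/\sigma)$.
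\end{example}

\begin{example}[the smallest components]
Fix $n$, let $d\to\infty$, and put $k:=\lfloor d/n\rfloor+1$. Take a nonzero linear form $\ell$ and a nonsingular form $g$ of degree $d-k$. Then $\ell^kg$ is a nullform. Let $Z=G\cdot V_{l>0}$ be a component of the null-cone containing it. After a change of variables we may assume that $\ell^kg\in V_{l>0}$, where $l=(b_1,\dots,b_n)$ with $b_1\geqslant\dots\geqslant b_n$ and $\sum b_j=0$.

A nonsingular form $g$ contains a monomial $x_n^{d-k-1}x_j$. The least $l$-weight of the monomials of a form is additive under multiplication. Therefore
\[
(k+1)\,b_1+(d-k-1)\,b_n>0 ,
\]
that is, $b_1>(n-1-o(1))|b_n|$. Since $\sum b_j=0$, the direction of $l$ tends to that of $(n-1,-1,\dots,-1)$. The rescaled weights become equidistributed in a simplex, so Proposition \ref{half} gives $\dim Z/\dim V\to\kappa_{n-1}$. Thus the lower bound in Theorem \ref{large}(2) is also sharp in every rank.
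\end{example}

\begin{example}[the extremal modules]\label{unique}
Fix a simple group $G$ of rank $r$. Let $|\lambda|\to\infty$ in such a way that $\lambda/|\lambda|\to\lambda_0$. After rescaling by $|\lambda|$, the Gaussian factor of $\nu_\lambda$ disappears in the limit. So Theorem \ref{large} gives
\[
\codim\N/\dim V\to\delta({\rm DH}_{\lambda_0}).
\]
We claim that this limit equals $\kappa_r$ only if $G$ has type ${\sf A}_r$ and $\lambda_0$ is proportional to $\varpi_1$ or $\varpi_r$.

If the limit is $\kappa_r$, then equality holds in 2.5(iii) for almost every nonempty level set of the density of ${\rm DH}_{\lambda_0}$. The closure $Q$ of such a set is a $W$-invariant cone. Let $z$ be its apex. Every point of $Wz$ is an extreme point of $Q$ lying outside the affine hull of the other extreme points. The orbit $Wz$ spans $\ga$ and has barycenter $0$. Hence it consists of $r+1$ affinely independent points, and $Q$ has no other extreme point. So $Q$ is a simplex.

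These nested simplices exhaust the interior of the support $\operatorname{conv}(W\lambda_0)$, which is therefore a simplex as well. A Weyl orbit of $r+1$ points in an irreducible root system of rank $r$ occurs only in the stated cases. Conversely, in those cases ${\rm DH}_{\lambda_0}$ is the uniform measure on a simplex, and the limit is $\kappa_r$.
\end{example}

\end{document}
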